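\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
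\newcommand{\bV}{\mathbf{V}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Self-similar blowup for wave maps with additive noise]{A short proof of self-similar blowup from arbitrary data for wave maps with additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider corotational wave maps from $\R^{1+d}$ into $\mathbb{S}^d$, $d\geq3$, driven by non-degenerate additive noise. We give a short proof of the theorem of Glogi\'c, Hofmanov\'a and Luongo that every initial datum leads, with positive probability, to self-similar blowup. The nonlinear stability analysis is reduced to one finite-time estimate, which is then iterated. Neither the data nor the noise need more regularity than in the local existence theory.
\end{abstract}

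\maketitle

\section{Introduction}

\noindent Wave maps are the hyperbolic counterpart of harmonic maps. For $\U:\R^{1+d}\to\mathbb{S}^d$, written in normal coordinates on the sphere, they are governed by the system
\begin{equation}\label{eq:WM}
\partial_t^2\U^i-\Delta\U^i+\Gamma^i_{jl}(\U)\big(\partial_t\U^j\partial_t\U^l-\nabla\U^j\cdot\nabla\U^l\big)=0,\qquad i=1,\dots,d,
\end{equation}
where $\Gamma^i_{jl}$ are the Christoffel symbols of the round metric. We assume throughout that $d\geq3$, so that the problem is energy-supercritical. A map is \emph{corotational} if $\U(t,X)=u(t,|X|)X$. If the profile $u$ is viewed as a radial function of $x\in\R^n$, $n:=d+2$, then \eqref{eq:WM} becomes
\begin{equation}\label{eq:NLW}
\partial_t^2u-\Delta u=n_0(u),\qquad n_0(u):=\frac{d-1}{2|x|^3}\big(2|x|u-\sin(2|x|u)\big).
\end{equation}
This equation has the explicit blowup solutions \cite{TS,BB}
\begin{equation}\label{eq:uT}
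u_T(t,x)=\frac1{T-t}\Phi\Big(\frac{|x|}{T-t}\Big),\qquad \Phi(\rho)=\frac2\rho\arctan\Big(\frac{\rho}{\sqrt{d-2}}\Big).
\end{equation}
Numerical experiments \cite{BCT,BB} suggest that $\Phi$ describes the blowup of generic large corotational solutions. Glogi\'c, Hofmanov\'a and Luongo \cite{GHL} proved a stochastic counterpart of this conjecture:
\begin{center}
\emph{Under non-degenerate additive noise, any corotational initial datum\\ leads to blowup with profile $\Phi$ with positive probability.}
\end{center}
The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Wave maps with additive noise}
Let $\W$ be a Brownian motion with values in radial functions. Placing $X^i\dot\W$ on the right-hand side of \eqref{eq:WM} leads to
\begin{equation}\label{eq:SNLW}
\partial_t^2u-\Delta u=n_0(u)+\dot\W,\qquad (u,\partial_tu)(0)=\bu_0.
\end{equation}
As in \cite{G25,GHL}, we fix exponents
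\begin{equation}\label{eq:sk}
\frac d2<s<\frac d2+\frac1{2d},\qquad k>d+2,\qquad k\in\mathbb N,
\end{equation}
and study $\bu=(u,\partial_tu)$ in the Hilbert space
\[
\HH:=E\times F,\qquad E:=\dot H^s_{rad}\cap\dot H^k_{rad}(\R^n),\qquad F:=\dot H^{s-1}_{rad}\cap\dot H^{k-1}_{rad}(\R^n).
\]
The maps themselves are measured in $\HH^{s,k}:=(\dot H^s\cap\dot H^k)(\R^d)\times(\dot H^{s-1}\cap\dot H^{k-1})(\R^d)$. By \cite[Proposition A.5, Remark A.6]{G22}, the corotational elements $\boldsymbol\U(X)=\bu(|X|)X$ of $\HH^{s,k}$ correspond to the profiles $\bu\in\HH$, and
\begin{equation}\label{eq:equiv}
\norm{\boldsymbol\U}_{\HH^{s,k}}\simeq\norm{\bu}_{\HH}.
\end{equation}
The solution of the stochastic wave maps equation is, by definition, $\U(t,X)=u(t,|X|)X$, where $\bu$ is the maximal mild solution of \eqref{eq:SNLW} in $\HH$; see Section~\ref{sec:phys}. We denote its lifespan by $\tau^*$.

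\begin{assumption}\label{ass}
The process $\W$ is an $F$-valued Brownian motion whose (trace class) covariance operator $Q:F\to F$ is injective.
\end{assumption}

\subsection{The main result}
For $t_*\geq0$, let $z_{t_*}$ be the solution of $\partial_t^2z-\Delta z=\dot\W$ with zero Cauchy data at time $t_*$.

\begin{theorem}\label{thm:main}
Let $d\geq3$, let $s,k$ satisfy \eqref{eq:sk}, and let Assumption~\ref{ass} hold. For every corotational initial datum $\boldsymbol\U_0\in\HH^{s,k}$ and all $0\leq\TT_1<\TT$, there is an event $\mathcal N$ of positive probability on which the following hold.
\begin{itemize}
\item[i)] $\TT_1<\tau^*<\TT$.
\item[ii)] For $t\in(\TT_1,\tau^*)$,
\begin{equation}\label{eq:decomp}
\U(t,X)=\frac X{\tau^*-t}\Phi\Big(\frac{|X|}{\tau^*-t}\Big)+\Upsilon\Big(t,\frac X{\tau^*-t}\Big)+Xz_{\TT_1}(t,|X|),
\end{equation}
where $\Upsilon=\Upsilon(t,Y)$ and its rescaled velocity $\hat\Upsilon:=((\tau^*-t)\partial_t+Y\cdot\nabla)\Upsilon$ satisfy
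\[
\norm{(\Upsilon,\hat\Upsilon)(t,\cdot)}_{\HH^{s,k}}\to0\quad\text{as}\quad t\uparrow\tau^*.
\]
Moreover, $\U(t,(\tau^*-t)Y)\to Y\Phi(|Y|)$ as $t\uparrow\tau^*$, locally uniformly in $Y\in\R^d$.
\end{itemize}
\end{theorem}

\begin{remark}
The case $\TT_1=\TT/2$ contains \cite[Theorem 1.5]{GHL}, where the remainder is written in terms of its radial profile. The hypotheses made there are stronger in two respects. The data lie in $(\dot H^{s-1}\cap\dot H^{k+2})\times(\dot H^{s-1}\cap\dot H^k)\subset\HH^{s,k}$. The noise takes values in $H_{rad}^{k+(n+1)/2}(\R^n)$ and its paths have full support, so that $\W_1$ has full support in that space. As that space embeds continuously and densely into $F$, this gives $\langle Qh,h\rangle_F=\mathbb E\langle\W_1,h\rangle_F^2>0$ for $h\neq0$, which is Assumption~\ref{ass}.
\end{remark}

\subsection{On blowup induced by noise}
De Bouard and Debussche \cite{dBD} showed that additive noise causes blowup with positive probability for the supercritical focusing Schr\"odinger equation. Their method is to steer the solution, by a control argument in the tradition of Stroock and Varadhan \cite{SV}, into a region where blowup can be proved. In \cite{GHL} this region is a neighborhood of the self-similar solution, which is how the profile is identified. We keep this two-stage plan. For recent results on blowup of other stochastic equations, see \cite{MR,SZ}.

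\subsection{Brief history of the (deterministic) stability problem}
Self-similar wave maps were first constructed by Shatah \cite{Sh}. For $d=3$, the stability of \eqref{eq:uT} in lightcones was reduced to a spectral problem in \cite{D,DSA}. That problem was solved in \cite{CDX}, and for all $d\geq3$ in \cite{CDG}. Glogi\'c \cite{G25} then proved linear and nonlinear stability on the whole space. More recent works treat perturbed spheres \cite{DSW} and maps without symmetry \cite{DM}.

The linearized flow has a growing mode, caused by time translation. In \cite{G25,DSW,GHL} it is handled by the Lyapunov--Perron method: one solves a corrected equation on an infinite interval of similarity time, and then selects the blowup time for which the correction vanishes.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
We follow the given solution forward in physical time. Suppose that it starts close to the data $\bPhi$ of $u_1$, and fix a small $\theta>0$. At time $1-\theta$ the solution $u_1$ has concentrated to scale $\theta$. To first order, the growing mode only changes the time at which the perturbed solution reaches this scale. We stop it at the shifted time and magnify by $1/\theta$. Its distance to $\bPhi$ has then dropped by a factor of four, up to an error proportional to the forcing (Lemma~\ref{lem:step}). Since $s>d/2$, magnification also shrinks the forcing. The step can therefore be repeated indefinitely, and the blowup time is the sum of the lengths of the steps (Theorem~\ref{thm:stab}). In Section~\ref{sec:irr} we show that, with positive probability, the noise brings the solution close to any prescribed state and then stays small.

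Iterating a finite-time evolution and a rescaling is the renormalization group method of Bricmont, Kupiainen and Lin \cite{BKL,BK}. Adjusting the return time is the classical Poincar\'e map argument for asymptotic phase near a periodic orbit \cite[Chapter IX]{H}. Here these two ideas replace the following steps of \cite{GHL}: the estimates of the stochastic convolution in similarity variables, the Lyapunov--Perron construction, its continuity in the blowup time, the Brouwer argument, and the identification of the constructed solution with the given one. The control is also simpler, because we only add a test function to a free wave.

No result of \cite{GHL} is used. Apart from textbook facts, we quote three deterministic results, all of which are also quoted in \cite{GHL}: the norm equivalence \eqref{eq:equiv}, the product estimate \eqref{eq:product}, and the linear decay estimate \eqref{eq:decay}. We do not use the nonlinear stability theorem of \cite{G25}.

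\subsection{Notation}
Functions are real-valued. The spaces $E$ and $F$ are completions of the radial test functions, and $E\hookrightarrow L^\infty$ because $s<n/2<k$. We write $\norm\cdot$ for the norm of $\HH$ and for the operator norm on $\HH$, and $\norm\bu_I:=\sup_{t\in I}\norm{\bu(t)}$. For $\bu=(u,\hat u)$ and $\bv=(v,\hat v)$ we set
\[
\bn(\bu):=(0,n_0(u)),\qquad \bn'(\bu)\bv:=(0,n_0'(u)v),\qquad \bD_\lambda\bu:=\big(\lambda u(\lambda\,\cdot),\lambda^2\hat u(\lambda\,\cdot)\big),
\]
where primes on $n_0$ are derivatives in $u$. The free wave group $\bT(t)$ is strongly continuous and unitary on $\HH$. The dilations $\bD_\lambda$, $\lambda>0$, form a strongly continuous group, and
\begin{gather}
\bT(t)\bD_\lambda=\bD_\lambda\bT(\lambda t),\qquad \bn(\bD_\lambda\bu)=\lambda\bD_\lambda\bn(\bu),\label{eq:scaling}\\
\norm{\bD_\lambda}\leq\max\{\lambda^a,\lambda^{k-d/2}\},\qquad a:=s-\tfrac d2\in(0,1).\label{eq:Dnorm}
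\end{gather}

\section{Preliminaries}

\noindent In Section~\ref{sec:phys} we set up the pathwise solution theory and describe the support of the noise. In Section~\ref{sec:lin} we recall the linear stability of $\Phi$ and express it in physical time.

\subsection{Physical variables: well-posedness and stochastic convolution}\label{sec:phys}
We use the following case of \cite[Proposition A.1]{G25}. Under \eqref{eq:sk}, for every $R>0$ and all radial test functions $v_1,v_2,v_3,v$ with $\norm v_E\leq R$,
\begin{equation}\label{eq:product}
\norm{v_1v_2v_3\cos(2|x|v)}_F\leq C_R\norm{v_1}_E\norm{v_2}_E\norm{v_3}_E.
\end{equation}

\begin{lemma}\label{lem:n}
If $\norm\bu\leq R$ and $\norm{\bu+\bv}\leq R$, then
\[
\norm{\bn'(\bu)}\leq C_R,\qquad \norm{\bn(\bu+\bv)-\bn(\bu)-\bn'(\bu)\bv}\leq C_R\norm\bv^2.
\]
In particular, $\bn:\HH\to\HH$ is Lipschitz on bounded sets.
\end{lemma}

\begin{proof}
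We have $n_0(0)=n_0'(0)=0$ and $n_0''(u)=4(d-1)u\int_0^1\cos(2\alpha|x|u)\,d\alpha$. For test functions with $\norm u_E\leq R$, \eqref{eq:product} gives $\norm{n_0''(u)vw}_F\leq C_R\norm v_E\norm w_E$, and both bounds follow from Taylor's formula. They extend to $\HH$ by density, since convergence in $E$ is uniform and the norm of $F$ is weakly lower semicontinuous.
\end{proof}

By a \emph{forcing} we mean any $\bz\in C([0,\infty);\HH)$ with $\bz(0)=0$. We consider the equation
\begin{equation}\label{eq:mild}
\bu(t)=\bT(t)\bu_0+\int_0^t\bT(t-r)\bn(\bu(r))\,dr+\bz(t).
\end{equation}
By Lemma~\ref{lem:n} and Picard iteration, for every $\bu_0\in\HH$ and every forcing it has a unique maximal solution $\bu\in C([0,\tau^*);\HH)$, which is unbounded if $\tau^*<\infty$.

\begin{lemma}\label{lem:cont}
Let $\bar\bu$ solve \eqref{eq:mild} on $[0,b]$ with datum $\bar\bu_0$ and forcing $\bar\bz$. There is $C>0$ such that, if $\eta:=\norm{\bu_0-\bar\bu_0}+\norm{\bz-\bar\bz}_{[0,b]}<1/C$, then $\tau^*>b$ and $\norm{\bu-\bar\bu}_{[0,b]}\leq C\eta$.
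\end{lemma}

\begin{proof}
Let $K$ be a Lipschitz constant of $\bn$ on the ball of radius $1+\norm{\bar\bu}_{[0,b]}$, and let $C:=e^{Kb}$. As long as $\norm{\bu-\bar\bu}\leq1$, Gronwall's inequality gives $\norm{\bu-\bar\bu}\leq C\eta<1$. By continuity this bound holds on $[0,b]\cap[0,\tau^*)$, and hence $\tau^*>b$.
\end{proof}

Solutions can be restarted and rescaled. For $0\leq t_*<\tau^*$ and $t\geq t_*$, put
\[
\bz_{t_*}(t):=\bz(t)-\bT(t-t_*)\bz(t_*).
\]
The group property and \eqref{eq:scaling} show that, for every $\lambda>0$,
\begin{equation}\label{eq:restart}
t\mapsto\bD_\lambda\bu(t_*+\lambda t)\quad\text{solves \eqref{eq:mild} with forcing}\quad t\mapsto\bD_\lambda\bz_{t_*}(t_*+\lambda t).
\end{equation}
This solution has datum $\bD_\lambda\bu(t_*)$ and lifespan $(\tau^*-t_*)/\lambda$.

The maximal mild solution of \eqref{eq:SNLW} is obtained by solving \eqref{eq:mild}, path by path, with the stochastic convolution
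\begin{equation}\label{eq:conv}
\bz(t)=\bT(t)\int_0^t\bT(-r)(0,d\W_r).
\end{equation}
This is the notion of solution used in \cite{GHL}. The integral in \eqref{eq:conv} is a continuous, centered Gaussian martingale in $\HH$; see \cite{DZ}. By Lemma~\ref{lem:cont}, $\tau^*$ is a stopping time and $\bu$ is adapted. For this forcing, $\bz_{t_*}=(z_{t_*},\partial_tz_{t_*})$. For deterministic $f$ we write
\[
\bG f(t):=\int_0^t\bT(t-r)(0,f(r))\,dr.
\]

\begin{lemma}\label{lem:support}
Let Assumption~\ref{ass} hold and let $\bz$ be given by \eqref{eq:conv}. For all $b,\eta>0$ and $f\in L^2(0,b;F)$, we have $\mathbb P\big(\norm{\bz-\bG f}_{[0,b]}<\eta\big)>0$.
\end{lemma}

\begin{proof}
The support of a centered Gaussian measure on a separable Banach space is a closed linear subspace \cite[Theorem 3.6.1]{B}. Let $\mathcal Z\subset C([0,b];\HH)$ be the support of the law of $\bz$. For $h\in L^2(0,b;F)$, the It\^o isometry gives
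\[
\bG(Qh)=\mathbb E\Big[\bz\int_0^b\langle h(r),d\W_r\rangle_F\Big].
\]
The right-hand side lies in $\mathcal Z$, because $\bz\in\mathcal Z$ almost surely. As $Q$ is self-adjoint and injective, it has dense range, so the functions $Qh$ are dense in $L^2(0,b;F)$. By continuity of $\bG$, we get $\bG f\in\mathcal Z$.
\end{proof}

\subsection{Self-similar variables: linearized dynamics}\label{sec:lin}
Let $\bphi:=(u_1,\partial_tu_1)$ be the solution \eqref{eq:uT} with $T=1$. With $\hat\Phi:=\Phi+\rho\Phi'=2\sqrt{d-2}/(\rho^2+d-2)$, set
\[
\bPhi:=(\Phi,\hat\Phi),\qquad \bg:=(\hat\Phi,2\hat\Phi+\rho\hat\Phi').
\]
Then, pointwise,
\begin{equation}\label{eq:phi}
\bD_{1-t}\bphi(t)=\bPhi,\qquad \bD_{1-t}\partial_t\bphi(t)=(1-t)^{-1}\bg.
\end{equation}
Both $\bPhi$ and $\bg$ belong to $\HH$. Indeed, they are smooth, and their dyadic pieces at $|x|\simeq2^j$ are the images under $\bD_{2^{-j}}$ of a bounded family of test functions, so that their norms are $O(2^{-ja})$. Hence \eqref{eq:phi} gives $\bphi\in C^1([0,1);\HH)$. By \eqref{eq:NLW} and Duhamel's formula, $\bphi$ solves \eqref{eq:mild} with datum $\bPhi$ and zero forcing.

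In the similarity variables $\tau=-\log(1-t)$, $\xi=x/(1-t)$, the linearization of \eqref{eq:NLW} at $u_1$ is generated by $\mathbf L_0+\bV$, where
\[
\mathbf L_0=\begin{pmatrix}-1-\xi\cdot\nabla&1\\ \Delta&-2-\xi\cdot\nabla\end{pmatrix},\qquad
\bV\bv=\bn'(\bPhi)\bv=\Big(0,\frac{8(d-1)(d-2)}{(|\xi|^2+d-2)^2}\,v\Big).
\]
The following is proved in \cite[Sections 4--6]{G25}, on the basis of \cite{CDG}. The closure of $\mathbf L_0+\bV$, defined initially on radial test functions, generates a strongly continuous semigroup $\bS(\tau)$ on $\HH$. It has the simple eigenvalue $1$ with eigenfunction $\bg$, and the associated Riesz projection $P$ satisfies $\norm{\bS(\tau)(I-P)}\leq Me^{-\beta\tau}$ for some $M,\beta>0$. Writing $P\bv=\ell(\bv)\bg$, with a bounded linear functional $\ell:\HH\to\R$, we thus have
\begin{equation}\label{eq:decay}
\norm{\bS(\tau)\bv-e^\tau\ell(\bv)\bg}\leq Me^{-\beta\tau}\norm\bv,\qquad \tau\geq0,\quad\bv\in\HH.
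\end{equation}

\begin{lemma}\label{lem:lin}
For every $\bv\in\HH$ there is $\by\in C([0,1);\HH)$ such that, for $0\leq t<1$,
\begin{gather}
\by(t)=\bT(t)\bv+\int_0^t\bT(t-r)\bn'(\bphi(r))\by(r)\,dr,\label{eq:y}\\
\big\lVert\bD_{1-t}\big(\by(t)-\ell(\bv)\partial_t\bphi(t)\big)\big\rVert\leq M(1-t)^\beta\norm\bv.\label{eq:ydecay}
\end{gather}
\end{lemma}

\begin{proof}
Put $\by(t):=\bD_{1-t}^{-1}\bS(\tau)\bv$, where $e^{-\tau}=1-t$. Then \eqref{eq:ydecay} follows from \eqref{eq:phi} and \eqref{eq:decay}. By \eqref{eq:scaling}, $\bS_0(\tau):=\bD_{e^{-\tau}}\bT(1-e^{-\tau})$ is a strongly continuous semigroup. It preserves the radial test functions, which are therefore a core for its generator, and on them the generator equals $\mathbf L_0$. Since $\bV$ is bounded,
\[
\bS(\tau)\bv=\bS_0(\tau)\bv+\int_0^\tau\bS_0(\tau-\tau')\bV\bS(\tau')\bv\,d\tau'.
\]
Substitute $e^{-\tau'}=1-r$, so that $d\tau'=dr/(1-r)$. By \eqref{eq:scaling},
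\[
\bS_0(\tau-\tau')=\bD_{1-t}\bT(t-r)\bD_{1-r}^{-1},\qquad \bV\bD_{1-r}=(1-r)\bD_{1-r}\bn'(\bphi(r)),
\]
and we obtain \eqref{eq:y}.
\end{proof}

\section{Stability of the self-similar profile under forcing}\label{sec:stab}

\noindent This section is deterministic. Its goal is the following result, in which $\bz$ is an arbitrary forcing.

\begin{theorem}\label{thm:stab}
There are $\eps_0,C_0>0$ such that, if $\eps:=\norm{\bu_0-\bPhi}+\norm\bz_{[0,2]}\leq\eps_0$, then the maximal solution of \eqref{eq:mild} satisfies
\[
|\tau^*-1|\leq C_0\eps\qquad\text{and}\qquad\lim_{t\uparrow\tau^*}\norm{\bD_{\tau^*-t}\bu(t)-\bPhi}=0.
\]
\end{theorem}

Fix $\theta\in(0,\frac12]$ so small that
\begin{equation}\label{eq:theta}
M\theta^\beta<\tfrac18,\qquad\theta^a\leq\tfrac12,
\end{equation}
and put $b:=1-\theta/2$. Constants in this section depend only on $d,s,k$ and $\theta$.

\subsection{One step}

\begin{lemma}\label{lem:step}
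There are $\delta>0$ and $C_1\geq1$ with the following property. Suppose that $\gamma:=\norm{\bu_0-\bPhi}$ and $\zeta:=\norm\bz_{[0,1]}$ satisfy $\gamma+\zeta\leq\delta$. Then $\tau^*>b$, and there is $\sigma\in(0,b)$ such that
\begin{align}
\norm{\bu-\bphi}_{[0,b]}+|\sigma-(1-\theta)|&\leq C_1(\gamma+\zeta),\label{eq:close}\\
\norm{\bD_\theta\bu(\sigma)-\bPhi}&\leq\tfrac14\gamma+C_1\zeta.\label{eq:contract}
\end{align}
\end{lemma}

\begin{proof}
Let $\bv:=\bu_0-\bPhi$ and
\[
\sigma:=1-\theta-\ell(\bv).
\]
Since $|\ell(\bv)|\lesssim\gamma$, for small $\delta$ we have $\sigma\in(0,b)$, and Lemma~\ref{lem:cont} with $\bar\bu=\bphi$ gives $\tau^*>b$ and \eqref{eq:close}.

Let $\by$ be as in Lemma~\ref{lem:lin}. The difference $\bw:=\bu-\bphi-\by$ satisfies
\[
\bw(t)=\bz(t)+\int_0^t\bT(t-r)\big[\bn'(\bphi)\bw+\mathbf q\big](r)\,dr,\qquad \mathbf q:=\bn(\bu)-\bn(\bphi)-\bn'(\bphi)(\bu-\bphi).
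\]
By Lemma~\ref{lem:n} and \eqref{eq:close}, $\norm{\mathbf q}_{[0,b]}\lesssim(\gamma+\zeta)^2$. Gronwall's inequality then gives $\norm\bw_{[0,b]}\lesssim\gamma^2+\zeta$. By the choice of $\sigma$ we have $\bPhi=\bD_\theta\bphi(\sigma+\ell(\bv))$, and therefore
\begin{align*}
\bD_\theta\bu(\sigma)-\bPhi={}&\bD_\theta\bw(\sigma)+\bD_\theta\big[\by(\sigma)-\ell(\bv)\partial_t\bphi(\sigma)\big]\\
&+\bD_\theta\big[\bphi(\sigma)+\ell(\bv)\partial_t\bphi(\sigma)-\bphi(\sigma+\ell(\bv))\big].
\end{align*}
The first term is $O(\gamma^2+\zeta)$. The third is $o(\gamma)$ as $\gamma\to0$, uniformly in $\bv$, because $\partial_t\bphi$ is uniformly continuous on $[0,b]$. By \eqref{eq:ydecay}, the norm of the second is at most
\[
\norm{\bD_{\theta/(1-\sigma)}}\,M(1-\sigma)^\beta\gamma.
\]
Since $1-\sigma=\theta+O(\gamma)$, \eqref{eq:Dnorm} and \eqref{eq:theta} show that this is at most $\gamma/8$ for small $\delta$. Decreasing $\delta$ once more, we obtain \eqref{eq:contract}.
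\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $\eps_0:=\delta/(10C_1)$. We construct times $0=t_0<t_1<\dots<\tau^*$ such that
\begin{equation}\label{eq:induction}
t_j\leq\sum_{0\leq i<j}\theta^i,\qquad \gamma_j:=\norm{\bD_{\theta^j}\bu(t_j)-\bPhi}\leq8C_12^{-j}\eps.
\end{equation}
This holds for $j=0$. Suppose that it holds for some $j$. By \eqref{eq:restart},
\[
\bu^j(r):=\bD_{\theta^j}\bu(t_j+\theta^jr)
\]
solves \eqref{eq:mild} with forcing $\bD_{\theta^j}\bz_{t_j}(t_j+\theta^jr)$. Let $\zeta_j$ be the norm of this forcing on $[0,1]$. Since $t_j+\theta^j\leq2$ and $\bT$ is unitary, \eqref{eq:Dnorm} and \eqref{eq:theta} give
\[
\zeta_j\leq2\theta^{ja}\norm\bz_{[0,2]}\leq2\cdot2^{-j}\eps.
\]
Thus $\gamma_j+\zeta_j\leq10C_12^{-j}\eps\leq\delta$, and Lemma~\ref{lem:step} applies to $\bu^j$. Let $\sigma_j\in(0,b)$ be the time that it provides, and set $t_{j+1}:=t_j+\theta^j\sigma_j<\tau^*$. By \eqref{eq:contract},
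\[
\gamma_{j+1}=\norm{\bD_\theta\bu^j(\sigma_j)-\bPhi}\leq\tfrac14\gamma_j+C_1\zeta_j\leq8C_12^{-j-1}\eps,
\]
which proves \eqref{eq:induction} for $j+1$. In addition, \eqref{eq:close} gives
\begin{equation}\label{eq:closej}
\norm{\bu^j-\bphi}_{[0,b]}+|\sigma_j-(1-\theta)|\lesssim2^{-j}\eps.
\end{equation}

Let $T:=\lim t_j\leq\tau^*$. Since $\sum_{i\geq0}\theta^i(1-\theta)=1$, it follows from \eqref{eq:closej} that
\[
\lambda_j:=\theta^{-j}(T-t_j)=\sum_{i\geq0}\theta^i\sigma_{j+i}=1+O(2^{-j}\eps).
\]
For $j=0$ this says that $|T-1|\lesssim\eps$. Every $t\in[0,T)$ has the form $t=t_j+\theta^jr$ with $0\leq r<\sigma_j$, and $j\to\infty$ as $t\uparrow T$. Then $T-t=\theta^j(\lambda_j-r)$, so by \eqref{eq:phi},
\[
\bD_{T-t}\bu(t)=\bD_{\lambda_j-r}\bu^j(r)=\bD_{\frac{\lambda_j-r}{1-r}}\bPhi+\bD_{\lambda_j-r}\big(\bu^j(r)-\bphi(r)\big).
\]
The first term tends to $\bPhi$, because $\lambda_j\to1$ and $1-r\geq\theta/2$. The second tends to zero by \eqref{eq:closej} and \eqref{eq:Dnorm}, because $0<\lambda_j-r\leq2$. Hence $\bD_{T-t}\bu(t)\to\bPhi$. Finally, for $T-t\leq1$, \eqref{eq:Dnorm} gives
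\[
\norm{\bu(t)}\geq(T-t)^{-a}\norm{\bD_{T-t}\bu(t)}\to\infty\quad\text{as}\quad t\uparrow T,
\]
so $T=\tau^*$.
\end{proof}

\section{Irreducibility}\label{sec:irr}

\noindent From now on Assumption~\ref{ass} is in force, $\bz$ is the stochastic convolution \eqref{eq:conv}, and $\bu$ is the corresponding solution of \eqref{eq:mild}.

\begin{theorem}\label{thm:irr}
Let $\bu_0,\bu_*\in\HH$, $0<t_*<b$ and $\eta>0$. There is an event of positive probability on which
\[
\tau^*>t_*\qquad\text{and}\qquad\norm{\bu(t_*)-\bu_*}+\norm{\bz_{t_*}}_{[t_*,b]}<\eta.
\]
\end{theorem}

\begin{proof}
As in \cite{dBD,GHL}, we prescribe a trajectory and read off the control from the equation. By density, there are radial test functions $h,\hat h$ with
\[
\norm{\bT(t_*)\bu_0+(h,\hat h)-\bu_*}<\eta/2.
\]
Let $\chi\in C^\infty(\R)$ vanish near $0$ and equal $1$ near $t_*$. On $[0,t_*]$, define
\begin{gather*}
\varphi(t):=\chi(t)\big(h+(t-t_*)\hat h\big),\qquad \bar\bu(t):=\bT(t)\bu_0+(\varphi,\partial_t\varphi)(t),\\
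f:=\partial_t^2\varphi-\Delta\varphi-n_0(\bar u),
\end{gather*}
where $\bar u$ is the first component of $\bar\bu$. Then $\norm{\bar\bu(t_*)-\bu_*}<\eta/2$, and $f\in C([0,t_*];F)$ by Lemma~\ref{lem:n}. Since $(\varphi,\partial_t\varphi)=\bG(\partial_t^2\varphi-\Delta\varphi)$, the function $\bar\bu$ solves \eqref{eq:mild} on $[0,t_*]$ with datum $\bu_0$ and forcing $\bG f$.

Extend $f$ by zero, so that $\bG f(t)=\bT(t-t_*)\bG f(t_*)$ for $t\geq t_*$. By Lemma~\ref{lem:support}, the event
\[
\big\{\norm{\bz-\bG f}_{[0,b]}<\kappa\big\}
\]
has positive probability for every $\kappa>0$. On this event $\norm{\bz_{t_*}}_{[t_*,b]}\leq2\kappa$. If $\kappa$ is small, Lemma~\ref{lem:cont} also gives $\tau^*>t_*$ and $\norm{\bu(t_*)-\bar\bu(t_*)}\leq C\kappa$, with $C$ independent of $\kappa$. It remains to choose $\kappa$ so that also $(C+2)\kappa<\eta/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

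\noindent Let $\bu_0\in\HH$ be the profile of $\boldsymbol\U_0$, and put $\lambda:=(\TT_1+\TT)/4$. Let $\mathcal N$ be the event given by Theorem~\ref{thm:irr} for
\[
t_*=\lambda,\qquad b=3\lambda,\qquad\bu_*=\bD_\lambda^{-1}\bPhi,
\]
and for $\eta>0$ so small that $\norm{\bD_\lambda}\eta\leq\eps_0$ and $C_0\lambda\norm{\bD_\lambda}\eta<(\TT-\TT_1)/2$. By \eqref{eq:restart}, on $\mathcal N$ the solution $r\mapsto\bD_\lambda\bu(\lambda+\lambda r)$ satisfies the hypothesis of Theorem~\ref{thm:stab} with $\eps\leq\norm{\bD_\lambda}\eta$. Its lifespan is $(\tau^*-\lambda)/\lambda$. Undoing the rescaling, we obtain
\begin{equation}\label{eq:final}
|\tau^*-2\lambda|<\frac{\TT-\TT_1}2,\qquad\lim_{t\uparrow\tau^*}\norm{\bD_{\tau^*-t}\bu(t)-\bPhi}=0.
\end{equation}
The first statement is i). For $t\in(\TT_1,\tau^*)$, define
\[
\boldsymbol\Psi(t):=\bD_{\tau^*-t}\big(\bu(t)-\bz_{\TT_1}(t)\big)-\bPhi.
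\]
Then \eqref{eq:decomp} holds with $(\Upsilon,\hat\Upsilon)(t,Y)=\boldsymbol\Psi(t,|Y|)Y$. The path $\bz_{\TT_1}$ is bounded on $[\TT_1,\TT]$, so \eqref{eq:Dnorm} and \eqref{eq:final} give $\norm{\boldsymbol\Psi(t)}\to0$. By \eqref{eq:equiv}, $\norm{(\Upsilon,\hat\Upsilon)(t,\cdot)}_{\HH^{s,k}}\to0$. Lastly, the embedding $E\hookrightarrow L^\infty$ gives
\[
\big|\U(t,(\tau^*-t)Y)-Y\Phi(|Y|)\big|\lesssim|Y|\,\norm{\bD_{\tau^*-t}\bu(t)-\bPhi},
\]
which tends to zero locally uniformly in $Y$. This proves ii). \qed

\end{document}
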